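\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Recurrence recovery at arbitrary tolerance in heterogeneous Fermi--Pasta--Ulam--Tsingou systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small differences between oscillators suppress energy recurrence in Fermi--Pasta--Ulam--Tsingou (FPUT) arrays. Li, Porter, and Choubey found numerically that ascending and centrosymmetric arrangements restore it in a fraction of trials. We prove that a different arrangement restores the homogeneous dynamics completely in long arrays. Every batch of $N$ oscillators with parameters in a fixed range, however wide, can be ordered so that the mode energies that evolve from its first mode agree with those of a homogeneous FPUT-$\beta$ array on the recurrence time scale $N^3$. The error tends to $0$ as $N\to\infty$, uniformly over batches. We also show that the critical tolerance is of order $N^{-3/2}$ for random and ascending arrangements and of order $N^{-3/4}$ for centrosymmetric ones. Above these scales, the energy stays in the first mode.
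\end{abstract}

\maketitle

{\bf In a chain of identical nonlinear oscillators, energy can leave the lowest mode and later come back to it. Manufactured oscillators are never identical, and their mismatch can stop this exchange. We ask how much can be repaired by changing only the order of the components. For sufficiently long chains, the whole exchange can be repaired, with no component altered or discarded. Most oscillators are ordered so that their deviations cancel, and a few are positioned to tune the lowest frequencies. By contrast, sorting the oscillators or placing them centrosymmetrically requires ever tighter tolerances as the chain grows.}

\section{Introduction}

Energy recurrence was discovered in the computations of Fermi, Pasta, Ulam, and Tsingou (FPUT)~\cite{Fermi} and was linked to the Korteweg--de Vries (KdV) equation by Zabusky and Kruskal~\cite{Zabusky}. For homogeneous arrays, this link has been made rigorous~\cite{Schneider,Bambusi}. With cubic coupling (the FPUT-$\beta$ model), the limiting equation is the modified KdV (mKdV) equation, and at fixed amplitude the recurrence time of $N$ oscillators scales as $N^3$~\cite{Pace}.

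Heterogeneity changes the picture. Nelson et al.~\cite{Nelson} showed by simulation that ordinary manufacturing tolerances can remove recurrence. Zulkarnain et al.~\cite{Zul22,Zul24} studied this breakdown and explained the accompanying localization of energy with a two-mode approximation. More recent studies consider mass disorder in diatomic arrays~\cite{Deng} and thermalization with site-dependent springs~\cite{Migliorelli}. Li, Porter, and Choubey~\cite{Li} proposed to recover recurrence by arranging the oscillators. For $N=128$ and a $\pm5\%$ tolerance, they saw recurrence in 15, 38, and 76 of 100 trials with random, ascending, and centrosymmetric arrangements, respectively. At $\pm10\%$, the counts were 3, 25, and 25.

The closest rigorous results that we know are KdV approximations on the infinite lattice. Gaison et al.~\cite{Gaison} treated periodic coefficients. McGinnis and Wright~\cite{McGinnis} treated ``transparent'' masses, whose deviations are second differences of an independent random sequence. Both results prescribe the structure of the masses, so they do not apply to an arbitrary set of components. The dispersion coefficient in these limits also differs in general from the homogeneous one.

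We prove that \emph{every} set of components has an arrangement that asymptotically reproduces the mode energies of the homogeneous array itself. The tolerance need not be small. We also prove that the arrangements of Ref.~\cite{Li} fail in long arrays, and we determine the tolerance at which they do so. Our dynamical estimates use the established method of resonant averaging followed by an energy estimate~\cite{Schneider,Bambusi,Gaison,McGinnis}. The main new ingredient is a permutation that tunes the low frequency ratios to an accuracy of $o(N^{-2})$.

Section~\ref{array} specifies the model and the meaning of recovery. Section~\ref{method} reduces recovery and its failure to conditions on the linear frequencies. In Section~\ref{recovery}, we construct the arrangement and prove the main theorem. We treat single defects in Section~\ref{indiv} and the arrangements of Ref.~\cite{Li} in Section~\ref{centro}. We conclude in Section~\ref{conc}.

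\section{FPUT arrays with tolerances}\label{array}

The model of Ref.~\cite{Li} is
\[
\ddot x_i=t_{i+1}x_{i+1}+t_{i-1}x_{i-1}-2t_ix_i+v_i\beta\left[(t_{i+1}x_{i+1}-t_ix_i)^3-(t_ix_i-t_{i-1}x_{i-1})^3\right]
\]
for $1\le i\le N$, with $x_0=x_{N+1}=0$. Setting $y_i=t_ix_i$ and $m_i=1/t_i$ turns the tolerance values into masses (compare Ref.~\cite{Zul24}):
\begin{equation}\label{model}
m_i\ddot y_i=y_{i+1}+y_{i-1}-2y_i+v_i\beta\left[(y_{i+1}-y_i)^3-(y_i-y_{i-1})^3\right].
\end{equation}
We fix $0<a<b$ and assume throughout that $a\le m_i\le b$ and $|v_i|\le b$. The $v_i$ may differ, and we use no Hamiltonian structure. A \emph{batch} is a list of $N$ pairs $(m_i,v_i)$, and an \emph{arrangement} is an ordering of that list. We write
\[
L=N+1,\qquad h=\frac\pi L,\qquad z_i=ih,\qquad \bar m=\frac1N\sum_im_i,\qquad \bar v=\frac{\sum_im_iv_i}{\sum_im_i}.
\]

Let $\omega_1<\dots<\omega_N$ be the frequencies of the linear part of~\eqref{model}. Let $\phi_k$ be its modes, with $\sum_im_i\phi_{k,i}^2=\bar mL/2$ and $\phi_1>0$. We excite the true first mode, which is one of the two initial conditions in Ref.~\cite{Li}:
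\begin{equation}\label{ic}
y(0)=\phi_1,\qquad \dot y(0)=0.
\end{equation}
With $y=\sum_kY_k\phi_k$, the normalized mode energies are $E_k=(\dot Y_k^2+\omega_k^2Y_k^2)/\omega_1^2$.

The \emph{reference array} has $(m_i,v_i)=(\bar m,\bar v)$ at every site. Up to the unit of time, it is the standard FPUT-$\beta$ array with coupling $\beta\bar v$ and initial displacement $\sin z_i$. We denote its mode energies by $E_k^{\rm ref}$. A sequence of arrays with $N\to\infty$ \emph{recovers} if, for every $T>0$,
\begin{equation}\label{rec}
\sup_{0\le t\le TN^3}\ \sum_{k=1}^N\left|E_k(t)-E_k^{\rm ref}(t)\right|\to0.
\end{equation}
It is \emph{frozen} if, for every $T>0$,
\begin{equation}\label{frozen}
\sup_{0\le t\le TN^3}\Big(|E_1(t)-1|+\sum_{k\ge2}E_k(t)\Big)\to0.
\end{equation}
Both definitions include existence of the solution on these intervals for large $N$.

\section{Methodology for our analysis}\label{method}

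\subsection{Detuning of the linear modes}

Displacement vectors vanish at sites $0$ and $L$, and products of vectors are taken componentwise. Define
\[
(Df)_i=\frac{f_{i+1}-f_i}h,\qquad (\cL f)_i=-\frac{f_{i+1}-2f_i+f_{i-1}}{m_ih^2},\qquad \langle f,g\rangle_\mu=\frac2L\sum_i\mu_if_ig_i.
\]
Let $\|f\|^2=\langle f,f\rangle_1$, where the sum for $Df$ runs over $0\le i\le N$. Then $\langle\cL f,g\rangle_m=\langle Df,Dg\rangle_1$ and $\cL\phi_k=\Omega_k^2\phi_k$, with $\Omega_k=\omega_k/h$. For unit masses, $\Omega_k$ equals $\Omega_k^0=(2/h)\sin(kh/2)$. The min--max principle gives
\begin{equation}\label{minmax}
\Omega_k^0/\sqrt{\max m_i}\le\Omega_k\le\Omega_k^0/\sqrt{\min m_i}.
\end{equation}
Constants $C$ and implied constants never depend on $N$ or on the batch. Because $f_0=0$ and $Df$ has zero sum, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sob}
\|f\|_\infty\le C\|Df\|,\qquad \|Df\|_\infty\le C\|\cL f\|.
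\end{equation}
In particular, $\|D\phi_k\|_\infty\le Ck^2$, with $C$ independent of $k$.

Energy exchange relies on the near resonances $\omega_k\approx k\omega_1$ (see, e.g., Ref.~\cite{Sholl}). We measure their disturbance by the \emph{detunings}
\[
d_k=\log(\Omega_k/\Omega_1)-\log(\Omega_k^0/\Omega_1^0),
\]
which do not change when all masses are multiplied by a constant. We measure a mass perturbation $\mu$ by
\[
[\mu]=h\|S\|,\qquad S_i=\sum_{l>i}\mu_l\quad(0\le i\le N).
\]
Note that $[\mu]\le C\|\mu\|_\infty$. If $F_0=0$, summation by parts yields
\begin{equation}\label{parts}
\Big|\frac2L\sum_i\mu_iF_i\Big|=h\,|\langle S,DF\rangle_1|\le[\mu]\,\|DF\|.
\end{equation}

\begin{lemma}\label{pert}
Fix $k$, and suppose that $\Omega_k(m)$ is separated from the other $\Omega_l(m)$ by a fixed positive distance. For sufficiently small $[\mu]$,
\begin{equation}\label{first}
\log\frac{\Omega_k(m+\mu)}{\Omega_k(m)}=-\frac{\langle\phi_k,\phi_k\rangle_\mu}{2\langle\phi_k,\phi_k\rangle_m}+O([\mu]^2),
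\end{equation}
where $\phi_k=\phi_k(m)$. If $\sum_i\mu_i=0$, then also $\|D\phi_k(m+\mu)-D\phi_k(m)\|=O([\mu])$ for a suitable choice of sign.
\end{lemma}

\begin{proof}
With respect to the inner product $\langle Df,Dg\rangle_1$, the form $\langle f,g\rangle_m$ defines a symmetric operator with eigenvalues $\Omega_k^{-2}$ and eigenvectors $\phi_k$. By~\eqref{sob} and~\eqref{parts}, $|\langle f,g\rangle_\mu|\le C[\mu]\|Df\|\|Dg\|$. The operator therefore changes by $O([\mu])$ in norm. Perturbation theory for a simple isolated eigenvalue~\cite{Kato}, whose bounds do not depend on the dimension, shows that the eigenvector changes by $O([\mu])$ and that the eigenvalue changes by $\langle\phi_k,\phi_k\rangle_\mu/\|D\phi_k\|^2+O([\mu]^2)$. Finally, $\|D\phi_k\|^2=\Omega_k^2\langle\phi_k,\phi_k\rangle_m$.
\end{proof}

For a perturbation of a constant mass $m_*$, the unperturbed modes are $\sin kz_i$, so
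\begin{equation}\label{detune}
d_k(m_*+\mu)=\frac1{2m_*L}\sum_i\mu_iV_k(z_i)+O([\mu]^2),\qquad V_k(z)=\cos2kz-\cos2z.
\end{equation}

\subsection{Stability on the recurrence time scale}

Dividing all masses by $\bar m$ only rescales time by a bounded factor, so we take $\bar m=1$ in the proofs of this section. In the time $s=ht$, Eq.~\eqref{model} reads
\begin{equation}\label{scaled}
y_{ss}+A(y)\cL y=0,\qquad A(y)=1+h^2\beta vQ(y),
\end{equation}
where $Q(y)_i=(Dy)_i^2+(Dy)_i(Dy)_{i-1}+(Dy)_{i-1}^2$. It suffices to consider $0\le s\le Th^{-2}$ for arbitrary $T$. We measure errors by
\[
\|e\|_*^2=\sum_{j=0}^2\left(\|\partial_s^{j+1}e\|^2+\|D\partial_s^je\|^2\right).
\]

\begin{lemma}\label{stab}
Let $\tilde y$ be smooth on $[0,Th^{-2}]$, and let $\rho=\tilde y_{ss}+A(\tilde y)\cL\tilde y$. Suppose that
\[
\max_{0\le j\le4}\|D\partial_s^j\tilde y\|_\infty\le R,\qquad \max_{0\le j\le2}\|\partial_s^j\rho\|\le\eta h^2
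\]
on this interval. Let $y$ solve~\eqref{scaled}, with $\|y-\tilde y\|_*\le\eta$ at $s=0$. If $\eta$ and $h$ are sufficiently small, then $y$ exists on the whole interval and
\[
\|y-\tilde y\|_*+\sum_k|E_k(y)-E_k(\tilde y)|\le C\eta.
\]
The constant and the smallness conditions depend only on $a,b,\beta,R,T$.
\end{lemma}

\begin{proof}
Put $e=y-\tilde y$, $P=1/A(y)$, and $\tilde P=1/A(\tilde y)$. We work on the maximal interval on which $\|e\|_*\le1$. There, $De$ and $De_s$ are $O(h^{-1/2})$ in the maximum norm, so $P=1+O(h)$ and $P_s=O(h)$. The error satisfies
\begin{equation}\label{err}
Pe_{ss}+\cL e=F,\qquad F=(\tilde P-P)\tilde y_{ss}-\tilde P\rho.
\end{equation}
This equation and its first derivative give $\|\cL e\|+\|\cL e_s\|\le C$. By~\eqref{sob}, we obtain the better bound $\|De\|_\infty+\|De_s\|_\infty\le C$. Consequently,
\[
\|P_s\|_\infty+\|P_{ss}\|\le Ch^2,\qquad \|\partial_s^j(P-\tilde P)\|\le Ch^2\|e\|_*\quad(j\le2).
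\]
Here we used that each term has at most one factor $De_{ss}$, that all other factors are bounded, and that each term of $\partial_s^j(P-\tilde P)$ has a factor $De$, $De_s$, or $De_{ss}$. Hence $\|\partial_s^jF\|\le Ch^2(\|e\|_*+\eta)$ for $j\le2$.

The functions $w_j=\partial_s^je$ satisfy $P\partial_s^2w_j+\cL w_j=G_j$, where
\[
G_0=F,\qquad G_1=F_s-P_se_{ss},\qquad G_2=F_{ss}-2P_se_{sss}-P_{ss}e_{ss}.
\]
Since $\|e_{ss}\|_\infty\le C\|De_{ss}\|$, we have $\|G_j\|\le Ch^2(\|e\|_*+\eta)$. The quantity
\[
\mathcal E=\sum_{j=0}^2\left(\langle P\partial_sw_j,\partial_sw_j\rangle_m+\|Dw_j\|^2\right)
\]
is comparable to $\|e\|_*^2$, and
\[
\mathcal E_s=\sum_{j=0}^2\langle P_s\partial_sw_j+2G_j,\partial_sw_j\rangle_m\le Ch^2(\mathcal E+\eta^2).
\]
Gr\"onwall's inequality gives $\|e\|_*\le C\eta$. For small $\eta$, this is less than $1$, so the solution and the estimate extend to $Th^{-2}$. The bound on the energies follows from the Cauchy--Schwarz inequality and the identity $\sum_k[(\partial_sY_k)^2+\Omega_k^2Y_k^2]=\langle y_s,y_s\rangle_m+\|Dy\|^2$, applied to $e$ and to $y+\tilde y$.
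\end{proof}

\subsection{Criteria for recovery and freezing}

For a $2\pi$-periodic function $w=\sum_nw_ne^{\ii n\theta}$, let $\cN(w)=w^3+3\langle w^2\rangle w$, where $\langle\cdot\rangle$ is the average over $\theta$. Consider
\begin{equation}\label{mkdv}
u_\tau=\frac1{24}u_{\theta\theta\theta}+\frac\gamma2\partial_\theta\cN(u),\qquad u(\theta,0)=\frac12\cos\theta.
\end{equation}
Both $\langle u\rangle=0$ and $\langle u^2\rangle$ are conserved, so~\eqref{mkdv} is the mKdV equation in a moving frame. For either sign of $\gamma$, smooth real periodic data have a unique global smooth solution~\cite{Bourgain}.

\begin{proposition}\label{crit}
Suppose that $[m-\bar m]\to0$, that $[mv-\bar m\bar v]\to0$, and that $d_k=o(h^2)$ for each fixed $k$. Then the arrays recover. If also $\beta\bar v\to\gamma$, then for every $T$,
\begin{equation}\label{limit}
\sup_{0\le t\le TN^3}\ \sum_{k=1}^N\Big|E_k(t)-16\big|u_k(h^3t/\sqrt{\bar m})\big|^2\Big|\to0.
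\end{equation}
\end{proposition}

\begin{proof}
The reference arrays satisfy the same hypotheses, and $\beta\bar v$ is bounded. By passing to subsequences, it is enough to prove~\eqref{limit}.

Lemma~\ref{pert} gives $\Omega_k\to k$ and $\|D(\phi_k-\sin kz)\|\to0$. With $c=\Omega_1/\Omega_1^0\to1$, the hypothesis on $d_k$ gives
\begin{equation}\label{disp}
\Omega_k^2-c^2k^2=-h^2k^4/12+o(h^2).
\end{equation}
Fix $K\ge1$. Let $\Pi_K$ be the projection onto the Fourier modes $|k|\le K$, and set $w=\Pi_Ku$, $\tau=h^2s$, and $\phi_{-k}=-\phi_k$. Define
\[
y^0=\sum_{0<|k|\le K}\frac{2u_k(\tau)}k\,e^{\ii kcs}\phi_k.
\]
Until the last step, $K$ is fixed and $N\to\infty$. All expressions below are finite sums of exponentials times polynomials in the $u_k$ and their derivatives. The error estimates are therefore uniform in $\tau\le T$ and survive differentiation in $s$. By~\eqref{disp} and~\eqref{mkdv},
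\begin{align}
(\partial_s^2+\cL)y^0&=h^2\sum_{0<|k|\le K}\Big(4\ii u_k'-\frac{k^3}6u_k\Big)e^{\ii kcs}\phi_k+o(h^2)\notag\\
&=-2\gamma h^2\sum_{0<|k|\le K}k\,\cN(u)_k\,e^{\ii kcs}\phi_k+o(h^2).\label{linpart}
\end{align}

Next, expand $\beta vQ(y^0)\cL y^0=\sum_{|n|\le3K}f_n(\tau)e^{\ii ncs}$. The vectors $f_n$ are bounded. We claim that, for $n\ne0$,
\begin{equation}\label{res}
\langle f_n,\phi_n\rangle_m=2\gamma n\,\cN(w)_n+o(1).
\end{equation}
The left side is a finite combination of averages of $m_iv_i$ times products of modes and their first differences. These factors are bounded and converge in norm, so we may replace them by sines and cosines. By~\eqref{parts}, we may then replace $\beta m_iv_i$ by $\gamma$. The limit is thus the coefficient of $e^{\ii n\theta}\sin nz$ in
\[
-\gamma\,\partial_z\big(w(\theta+z)+w(\theta-z)\big)^3.
\]
A monomial $e^{\ii j(\theta+z)+\ii l(\theta-z)}$ contributes only if $j+l=n$ and $j-l=\pm n$, which forces $j=0$ or $l=0$. Because $\langle w\rangle=0$, these monomials of the cube sum to $\cN(w)(\theta+z)+\cN(w)(\theta-z)$, up to a constant. This proves~\eqref{res}.

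We remove the rest of $f_n$ with a corrector. Put $f_n^\perp=f_n-\langle f_n,\phi_n\rangle_m\phi_n$ for $n\ne0$, put $f_0^\perp=f_0$, and define
\[
\psi_n=-(\cL-c^2n^2)^{-1}f_n^\perp,\qquad \tilde y=y^0+h^2\sum_{|n|\le3K}\psi_n(\tau)e^{\ii ncs}.
\]
The inverse is taken on the span of the $\phi_k$ with $k\neq|n|$. The numbers $|1-c^2n^2/\Omega_k^2|$ are bounded below for these $k$, by convergence for $k\le3K+1$ and by monotonicity for larger $k$. Therefore, $\|\cL\psi_n\|$ and $\|D\psi_n\|_\infty$ are bounded, and the corrector changes the nonlinear term of~\eqref{scaled} by $O(h^4)$. Equations~\eqref{linpart} and~\eqref{res} now give
\[
\rho=2\gamma h^2\sum_{0<|n|\le3K}n\,\big(\cN(\Pi_Ku)-\Pi_K\cN(u)\big)_n\,e^{\ii ncs}\phi_n+o(h^2).
\]
By orthogonality, $\|\partial_s^j\rho\|\le(\eta_K+o(1))h^2$ for $j\le2$, where
\[
\eta_K=C\sup_{\tau\le T}\|\cN(\Pi_Ku)-\Pi_K\cN(u)\|_{H^3}
\]
and $C$ is independent of $K$. Smoothness of $u$ implies that $\eta_K\to0$ as $K\to\infty$. Together with $\|D\phi_k\|_\infty\le Ck^2$, it also shows that one value of $R$ in Lemma~\ref{stab} works for every $K$ once $N$ is large.

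At $s=0$, Eqs.~\eqref{ic} and~\eqref{scaled} give
\begin{equation}\label{init}
y=\phi_1,\qquad y_s=y_{sss}=0,\qquad \|D(y_{ss}+\Omega_1^2\phi_1)\|=O(h).
\end{equation}
Since $u_{\pm1}(0)=1/4$ and the other $u_k(0)$ vanish, the initial derivatives of $\tilde y$ differ from those of $\phi_1\cos cs$ by $O(h^2)$ in the norm $\|D\cdot\|$. Also, $c-\Omega_1=O(h^2)$. The initial error is therefore $\|y-\tilde y\|_*=O(h)$.

Finally, $\sum_k\big|E_k(\tilde y)-16|w_k|^2\big|=o(1)$. Applying Lemma~\ref{stab}, and letting first $N$ and then $K$ tend to infinity, proves~\eqref{limit}.
\end{proof}

Equation~\eqref{mkdv} gives $16|u_3|^2=9\gamma^2\tau^2/1024+O(\tau^3)$. Hence recovery and freezing exclude each other when $\gamma\ne0$.

\begin{proposition}\label{freeze}
If $\max m_i/\min m_i\le5/3$ and $\Lambda=|d_3|/h^2\to\infty$, then the arrays are frozen.
\end{proposition}

\begin{proof}
By~\eqref{minmax} and $\sqrt{5/3}<4/3$, both $\Omega_1$ and $\Omega_3$ are uniformly separated from the other frequencies for large $N$. For the same reason, $3\Omega_1$ is uniformly separated from all $\Omega_k$ with $k\ne3$. Define
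\[
p=\beta vQ(\phi_1)\cL\phi_1,\qquad p^\perp=p-\langle p,\phi_1\rangle_m\phi_1,\qquad \Omega^2=\Omega_1^2+\tfrac34h^2\langle p,\phi_1\rangle_m,
\]
and let $\tilde y=(\phi_1+\psi_1)\cos\Omega s+\psi_3\cos3\Omega s$, where
\[
\psi_1=-\tfrac34h^2(\cL-\Omega^2)^{-1}p^\perp,\qquad \psi_3=-\tfrac14h^2(\cL-9\Omega^2)^{-1}p.
\]
The first inverse is taken on the complement of $\phi_1$. Because $\log(\Omega_3/3\Omega)=d_3+O(h^2)$ and $\Lambda\le Ch^{-2}$, we have $\|\cL\psi_1\|+\|\cL\psi_3\|=O(1/\Lambda)$. By construction, $(\partial_s^2+\cL)\tilde y=-h^2p\cos^3\Omega s$. Thus $\rho$ and its first two derivatives are $O(h^2/\Lambda)$. By~\eqref{init}, Lemma~\ref{stab} applies with $\eta=O(\Lambda^{-1}+h)$, which proves~\eqref{frozen}.
\end{proof}

\section{Recurrence recovery for every batch}\label{recovery}

We can now state our main result.

\begin{theorem}\label{main}
For any $0<a<b$, there is a rule that assigns an arrangement to every batch and has the following property. For all $\beta\in\mathbb R$, $T>0$, and $\varepsilon>0$, there is an $N_0$ such that every arranged batch of $N\ge N_0$ oscillators satisfies
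\[
\sum_{k=1}^N|E_k(t)-E_k^{\rm ref}(t)|\le\varepsilon\qquad\text{for all }0\le t\le TN^3.
\]
\end{theorem}

Reference~\cite{Li} counts a recurrence when $E_1$ falls to $1/3$ and then returns to $2/3$. Whenever the long homogeneous array passes this test with a fixed margin, so does every rearranged batch. The same is true for any other pair of thresholds.

It is not enough to alternate heavy and light oscillators. Bounded partial sums of the mass deviations guarantee only $d_k=O(h)$ in~\eqref{detune}, whereas we need $o(h^2)$. Even an exchange of two neighbors typically changes $d_k$ by an amount of order $h^2$. We obtain finer steps by making the exchanges near a fixed end, where the modes are small.

\begin{proposition}\label{tune}
Fix $K\ge2$ and $\varepsilon>0$. For $N\ge N_1(a,b,K,\varepsilon)$, every batch has an arrangement with
\[
[m-\bar m]+[mv-\bar m\bar v]\le\varepsilon,\qquad \max_{2\le k\le K}|d_k|\le\varepsilon h^2.
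\]
\end{proposition}

We use the Steinitz lemma in the following form~\cite{Grinberg}: vectors in $\mathbb R^2$ that sum to zero and have maximum norm at most $1$ can be ordered so that all partial sums have maximum norm at most $2$.

\begin{proof}
Let $q=K-1$, $d=(d_2,\dots,d_K)$, and $V=(V_2,\dots,V_K)$. Constants in this proof depend only on $a$, $b$, and $K$.

\emph{Step 1: Tuning positions.}
Let $\ell=2K+1$. The values of $V$ at the $\ell$ points $\pi(j-\frac12)/\ell$ sum to zero. The values of $V'$ at these points span $\mathbb R^q$. Indeed, a nontrivial combination of the $V_k'$ is a nonzero trigonometric polynomial of degree at most $K$ in $2z$, so it has at most $2K$ zeros in $[0,\pi)$. By the implicit function theorem, sums of $\ell$ values of $V$ on $I=[\pi/(4\ell),\pi-\pi/(4\ell)]$ cover a ball about $0$. Adding such sums, we find an $M_0=M_0(K)$ such that sums of $M_0$ values of $V$ on $I$ cover the ball about $0$ of radius
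\[
\Gamma=4\pi\max|V'|+q\max|V|.
\]
Put $M=M_0+q$.

Let $0<\delta<\pi/(4\ell)$, to be chosen in Step 4. The values of $V'$ on $(0,\delta)$ also span $\mathbb R^q$. Hence $H(w)=\sum_{j=1}^qV(w_j)$ has an invertible derivative at some $\zeta\in(0,\delta)^q$ with distinct coordinates. On a small closed ball $B$ about $H(\zeta)$, it has a continuous inverse with values in $I_1\times\dots\times I_q$, where the $I_j\subset(0,\delta)$ are disjoint compact intervals. None of these choices depends on the batch.

\emph{Step 2: Dividing the batch.}
We split the batch into a \emph{core}, at most $M$ \emph{tuners}, and $n_0$ \emph{spares}. Sort the masses as $m_{(1)}\le\dots\le m_{(N)}$, and put
\[
g_j=m_{(N-j)}-m_{(j+1)},\qquad \eta=N^{-1/10},\qquad J=\lceil4\eta^{-1}\log N\rceil.
\]

If $g_{JM}\le N^{-3}$, we take the $JM$ lightest and $JM$ heaviest oscillators as spares and the rest as the core. In this case there are no tuners, and we set $g=N^{-3}$.

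Otherwise, some $j\in\{0,M,\dots,(J-1)M\}$ satisfies $g_{j+M}>(1-\eta)g_j$, since $(1-\eta)^Jb\le bN^{-4}$. Set $g=g_j$, and let the core consist of the ranks $j+M+1,\dots,N-j-M$. The $M$ masses just below the core lie within $\eta g$ of $m_{(j+1)}$, and the $M$ masses just above it lie within $\eta g$ of $m_{(N-j)}$. One of these two values is at least $g/2$ from the mean mass of the core. We take its $M$ oscillators as tuners and all remaining oscillators as spares.

In both cases, let $m_*$ be the mean mass of the core. We have $n_0=O(N^{1/10}\log N)$. If there are tuners, their masses are
\begin{equation}\label{tuners}
m_*+\alpha\,(1+O(\eta)),\qquad g/2\le|\alpha|\le g,
\end{equation}
with the same $\alpha$ for all of them.

Apply the Steinitz lemma to the deviations of $m$ and $mv$ from their core means, divided by $g$ and $2b^2$, respectively. This orders the core so that the partial sums $\Sigma_l$ of $m-m_*$ satisfy $|\Sigma_l|\le2g$ and those of the centered $mv$ are bounded. We put the spares at sites $1,\dots,n_0$ and the tuners at sites to be chosen. The core fills the other sites in its Steinitz order. Wherever the tuners are, the partial sums of $m-\bar m$ and $mv-\bar m\bar v$ are $O(n_0+1)$. This proves the first assertion for large $N$.

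Let $\hat m$ be the mass vector in which the spares are replaced by $m_*$. Then $[\hat m-m_*]=O(gh)$, so the first $K$ frequencies of $\hat m$ are uniformly isolated. If there are no tuners,~\eqref{minmax} gives $d(\hat m)=O(N^{-3})$, and we go directly to Step 5.

\emph{Step 3: Coarse tuning.}
The $l$th core oscillator is at a site $i(l)$ with $0\le i(l)-n_0-l\le M$. By summation by parts, the contribution of the core to $\sum_i(\hat m_i-m_*)V(z_i)$ is
\[
-\sum_l\Sigma_l\left(V(z_{i(l+1)})-V(z_{i(l)})\right).
\]
The difference in parentheses equals $hV'(z_{n_0+l})+O(h^2)$, except for at most $M$ indices, where it is $O(h)$. The contribution is therefore $\alpha W+O(gh)$, where
\[
W=-\frac h\alpha\sum_l\Sigma_lV'(z_{n_0+l}),\qquad |W|\le4\pi\max|V'|.
\]
The vector $W$ does not depend on the positions of the tuners.

By Step 1, there are $M_0$ points of $I$ whose values of $V$ sum to $-W-H(\zeta)$. Fix $M_0$ tuners at distinct sites within $O(h)$ of these points. Put the other $q$ tuners at positions $w\in(h\mathbb Z)^q$, with each $w_j$ within $h$ of $I_j$. For large $N$, these sites are distinct and their neighbors belong to the core. Equations~\eqref{detune} and~\eqref{tuners} give, uniformly in $w$,
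\begin{equation}\label{Phi}
\Phi(w):=\frac{2m_*L}\alpha\,d(\hat m)=H(w)-H(\zeta)+O(\eta).
\end{equation}

\emph{Step 4: Fine tuning.}
Extend $\Phi$ from the lattice by multilinear interpolation. Equation~\eqref{Phi} remains true. The continuous map $X\mapsto X-\Phi(H^{-1}(X))$ sends $B$ to within $O(\eta)$ of its center. For large $N$, it has a fixed point by Brouwer's theorem, so $\Phi$ has a zero. Thus, in some lattice cell, $0$ is a convex combination of the values of $d(\hat m)$ at the vertices.

Adjacent vertices of this cell differ by an exchange of the oscillators at two sites $i$ and $i+1$ with $z_{i+1}\le\delta$. For the corresponding perturbation $\mu$, only $S_i$ is nonzero, so $[\mu]^2=O(h^3)$. Moreover, for $k\le K$,
\[
|\langle\phi_k,\phi_k\rangle_\mu|\le\frac{2b}L\left|\phi_{k,i+1}^2-\phi_{k,i}^2\right|\le\frac{2b}L\cdot2\delta h\,\|D\phi_k\|_\infty^2\le C\delta h^2.
\]
By Lemma~\ref{pert}, the values of $d(\hat m)$ at any two vertices differ by at most $C(\delta+h)h^2$, with $C$ independent of $\delta$. Every vertex therefore has $|d(\hat m)|\le C(\delta+h)h^2$. We choose $\delta$ so that $C\delta<\varepsilon/4$, and we use any vertex.

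\emph{Step 5: Restoring the spares.}
The perturbation $\mu=m-\hat m$ is bounded and is supported on the first $n_0$ sites, where $|\phi_{k,i}|\le Cn_0h$. Both $\langle\phi_k,\phi_k\rangle_\mu$ and $[\mu]^2$ are thus $O(n_0^3h^3)=o(h^2)$. By Lemma~\ref{pert}, $|d(m)|\le\varepsilon h^2$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a strictly increasing sequence $N_K\ge N_1(a,b,K,1/K)$, $K\ge2$. For $N_K\le N<N_{K+1}$, use the arrangement of Proposition~\ref{tune} with $\varepsilon=1/K$. Smaller batches can be ordered arbitrarily. Any sequence of arranged batches with $N\to\infty$ then satisfies the hypotheses of Proposition~\ref{crit}, so it recovers. If the theorem failed for some $\beta$, $T$, and $\varepsilon$, the counterexamples would form a sequence that does not recover.
\end{proof}

\section{Single ``defect'' oscillators}\label{indiv}

Li et al.~\cite{Li} noticed that the effect of one defect depends strongly on its location. The detuning accounts for this dependence. Let all masses equal $1$, except that $m_j=1+\mu_0$, where $\mu_0\in[-2/5,2/3]$ is fixed and nonzero. Then $[m-1]=O(h)$, and~\eqref{detune} gives
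\[
d_3=-\frac{\mu_0}L\sin2z_j\,\sin4z_j+O(h^2).
\]
By Proposition~\ref{freeze}, this one defect freezes the array whenever $N|\sin2z_j\sin4z_j|\to\infty$. Energy exchange can thus survive only if the defect is within $O(1)$ sites of a quarter point or within $O(N^{1/2})$ sites of an end or the center. For $N=128$, the ends and quarter points are the sites 1, 32, 97, and 128, which are the four harmless locations reported in Ref.~\cite{Li}.

This sensitivity also shows that the rule in Theorem~\ref{main} must use the values of the masses. Their ranks are not enough.

\begin{proposition}
Fix a sufficiently small $\mu_0>0$, and take $v_i=1$. Suppose that, for each $N$, a rule applies a fixed permutation to the sorted list of masses. Then there are batches with masses in $\{1,1+\mu_0\}$ for which the resulting arrays are frozen.
\end{proposition}

\begin{proof}
Let $j$ be a site nearest to $L/3$, and suppose that the rule sends the $n$th heaviest oscillator there. The batches with $n-1$ and $n$ heavy oscillators give arrays that differ only at $j$. By Lemma~\ref{pert} and~\eqref{sob}, their modes satisfy $\phi_{1,j}^2-\phi_{3,j}^2=3/4+O(\mu_0+h)$. By~\eqref{first}, their values of $d_3$ differ by $(\mu_0/L)(3/4+O(\mu_0+h))$. One of the two therefore has $|d_3|\ge\mu_0/(4L)$, and Proposition~\ref{freeze} applies.
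\end{proof}

\section{Random, ascending, and centrosymmetric distributions of oscillators}\label{centro}

We now determine how much tolerance the arrangements of Ref.~\cite{Li} can withstand. Let $\xi_1,\xi_2,\dots$ be independent random variables in $[-1,1]$ whose common density $\varrho$ is even, continuous, and positive on that interval. A Gaussian that is truncated at the tolerance bounds is an example. Let $0<\sigma=\sigma_N\le1/4$ be the tolerance, and let the $v_i$ be any numbers with $|v_i-1|\le\sigma$. We consider three ensembles:
\begin{itemize}
\item \emph{random}: $t_i=1+\sigma\xi_i$;
\item \emph{ascending}: $t_i=1+\sigma\xi_{(i)}$, where $\xi_{(1)}\le\dots\le\xi_{(N)}$ are the sorted values;
\item \emph{centrosymmetric} ($N$ even): $t_i=1+\sigma\xi_i$ and $t_{L-i}=1-\sigma\xi_i$ for $i\le N/2$.
\end{itemize}

\begin{theorem}\label{thresh}
Let $\sigma_c=N^{-3/2}$ for the random and ascending ensembles, and let $\sigma_c=N^{-3/4}$ for the centrosymmetric ensemble. If $\sigma/\sigma_c\to0$, then the recovery limit~\eqref{rec} holds in probability. If $\sigma/\sigma_c\to\infty$, then the freezing limit~\eqref{frozen} holds in probability.
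\end{theorem}

\begin{proof}
The ratio of any two masses is at most $5/3$. When $\sigma\to0$, the first two hypotheses of Proposition~\ref{crit} hold automatically. It suffices to show that, in probability, $d_k/h^2\to0$ for each $k$ below the critical scale and $|d_3|/h^2\to\infty$ above it. Every subsequence then has a further subsequence on which these limits hold almost surely, and Propositions~\ref{crit} and~\ref{freeze} apply. We write $O_P$ for bounds in probability.

\emph{Random ensemble.}
Let $m_*=\mathbb E\,m_i$ and $\mu=m-m_*$. Since $\mathbb E\,S_i^2\le CN\sigma^2$, the remainder in~\eqref{detune} is $O_P(\sigma^2/N)$. The $\mu_i$ are independent, centered, and $O(\sigma)$, with variance comparable to $\sigma^2$. For $k\ge2$, the linear term in~\eqref{detune} has a standard deviation comparable to $\sigma N^{-1/2}$, and it is asymptotically normal by Lindeberg's theorem. It dominates the remainder. Comparing $\sigma N^{-1/2}$ with $N^{-2}$ proves both claims.

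\emph{Centrosymmetric ensemble.}
With the same $m_*$, the remainder is again $O_P(\sigma^2/N)$. Now $V_k(z_{L-i})=V_k(z_i)$, so the linear term equals
\[
\frac1{m_*L}\sum_{i\le N/2}\left(\frac1{1-\sigma^2\xi_i^2}-m_*\right)V_k(z_i).
\]
The quantities in parentheses are independent, centered, and $O(\sigma^2)$, with variance comparable to $\sigma^4$. The linear term is asymptotically normal with a standard deviation comparable to $\sigma^2N^{-1/2}$, and it again dominates the remainder. Comparing $\sigma^2N^{-1/2}$ with $N^{-2}$ proves both claims.

\emph{Ascending ensemble.}
Let $\chi$ be the quantile function of $\varrho$, which is Lipschitz. Because $\varrho$ is continuous and positive on a compact interval, the process $\sqrt N(\xi_{(\lceil Nr\rceil)}-\chi(r))$, $0<r<1$, converges in distribution in the uniform norm to $\mathcal B(r)/\varrho(\chi(r))$, where $\mathcal B$ is a Brownian bridge~\cite{Vaart}. With $m_i^\circ=1/(1+\sigma\chi(i/L))$, it follows that
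\begin{equation}\label{quant}
m_i-m_i^\circ=-\sigma(m_i^\circ)^2\big(\xi_{(i)}-\chi(i/L)\big)+O_P(\sigma^2/N)=O_P(\sigma N^{-1/2})
\end{equation}
uniformly in $i$.

Suppose first that $\sigma N^{3/2}\to0$. We apply~\eqref{detune} with $m_*=1$. The term $-\sigma\chi(i/L)$ of $m_i^\circ-1$ is odd under $i\mapsto L-i$, so it drops out. This leaves $d_k=O_P(\sigma N^{-1/2}+\sigma^2)$, and hence $d_k/h^2\to0$.

Now suppose that $\sigma N^{3/2}\to\infty$. Let $\varphi_1$ and $\varphi_3$ be the first and third modes of $m^\circ$, with $\langle\varphi_k,\varphi_k\rangle_{m^\circ}=1$. They are uniformly Lipschitz functions of $r=i/L$ by~\eqref{sob}. After passing to a subsequence, we may assume that they and $m^\circ$ converge uniformly, and we keep the same symbols for the limits. The frequency gaps in the proof of Proposition~\ref{freeze} allow us to apply Lemma~\ref{pert} at $m^\circ$. With~\eqref{quant}, this gives
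\[
\frac{d_3(m)-d_3(m^\circ)}{\sigma N^{-1/2}}\ \longrightarrow\ \int_0^1(m^\circ)^2\,(\varphi_3^2-\varphi_1^2)\,\frac{\mathcal B(r)}{\varrho(\chi(r))}\,dr
\]
in distribution. The limit $\varphi_1$ is concave, nonnegative, and nonzero, so it is positive on $(0,1)$. The limit $\varphi_3$ is orthogonal to it with a positive weight, so it has an interior zero. Thus $\varphi_3^2-\varphi_1^2\not\equiv0$, and the integral is a nondegenerate Gaussian variable. Convergence to a continuous distribution is uniform over intervals. Therefore, whatever the value of $d_3(m^\circ)$, we have $\mathbb P(|d_3(m)|\le\lambda h^2)\to0$ for each fixed $\lambda$.
\end{proof}

Theorem~\ref{thresh} explains the advantage of centrosymmetry: it cancels the detuning that is linear in the tolerance. Sorting cancels only the deterministic part of that detuning, so it does not improve the exponent. At any fixed tolerance up to $\pm25\%$, all three ensembles freeze as $N\to\infty$. The same oscillators recover when they are arranged as in Theorem~\ref{main}.

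\section{Conclusions}\label{conc}

We proved that rearrangement alone makes a long heterogeneous FPUT-$\beta$ array reproduce the energy exchange of a homogeneous one on the recurrence time scale. This holds for every batch in a fixed parameter range. We also found the critical tolerances $N^{-3/2}$ and $N^{-3/4}$ for the previously proposed arrangements, identified the only locations at which a single defect can be harmless, and showed that no rule based only on ranks works for all batches.

These results are asymptotic. We have not estimated $N_0$, and we make no claim about success rates at a particular size such as $N=128$. Theorem~\ref{main} transfers the recurrences of the homogeneous array to the heterogeneous one, and it does not determine how strong those recurrences are. It also assumes exact knowledge of the parameters and excitation of the true first mode. The other initial condition of Ref.~\cite{Li}, $x_i(0)=\sin z_i$, produces strains of the order of the tolerance when neighboring $t_i$ differ by that much, and our analysis does not cover it.

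\end{document}
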